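\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Th}{\mathfrak{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Lax BV-BFV equivalence by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Castela Sim\~ao, Cattaneo and
Schiavina that Jacobi theory and one-dimensional gravity coupled to matter are
equivalent as lax BV-BFV theories. By a globally defined change of variables,
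the cohomological vector field of gravity is split into that of Jacobi theory
and that of a contractible pair. The required behaviour of the Lagrangian and
of the symplectic potential, in every codimension, is then deduced from the
structure equations. The same argument applies to the first- and second-order
formulations of classical mechanics and of Yang--Mills theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two action functionals may describe the same classical physics and yet behave
differently near a boundary. In the Batalin--Vilkovisky (BV) formalism this is
seen when one tries to induce Batalin--Fradkin--Vilkovisky (BFV) data on the
boundary \cite{CMR14}, a step that involves a possibly singular pre-symplectic
reduction. The basic example is due to Cattaneo and Schiavina \cite{CS17}: the
reduction is regular for one-dimensional gravity coupled to matter (1D GR),
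and singular for Jacobi theory, which is obtained from it by solving for the
metric.

The lax formalism of Mnev, Schiavina and Wernli \cite{MSW20} retains the data
in all codimensions without reducing them. Castela Sim\~ao, Cattaneo and
Schiavina \cite{CCS23} defined equivalence in this setting, and their main
theorem states that Jacobi theory and 1D GR are lax equivalent. Hence lax
equivalence does not detect whether the reduction is regular. Their proof has
three computational parts. A map from gravity to Jacobi theory is written down
and checked to be a chain map. Primitives for the change in the symplectic
potential and in the Lagrangian are written down and checked term by term.
Finally, a flow is summed on each field, and the improper integrals defining a
homotopy are evaluated to show that they converge. The purpose of this note is
to show that none of these computations is needed.

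Our tools come from the theory of auxiliary fields. Their elimination in the
BV formalism goes back to \cite{Hen90,DGH90}, and the invariance of local BRST
cohomology under it is proved in \cite{BBH95}. The homotopy for a decoupled
contractible pair is standard \cite[Appendix 2.B]{BBH00}. Brandt
\cite{Bra97,Bra01} developed the method of changing jet coordinates so as to
decouple such pairs, including a recursive construction in powers of the pair;
see also \cite{Qua02} for coupled pairs, and \cite{JRSW19} for a decoupling in
Yang--Mills theory. More recently, contractible pairs have been used in
\cite{CMS23} and, together with descent for the symplectic form, in
\cite{DGG24}.

Since 1D GR is not polynomial in the metric, an expansion in powers of the
pair does not by itself give a map defined on all fields. We observe that the
differential is affine in the antifields that have to be corrected, and that
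in this situation a single integral over $[0,1]$ replaces the recursion. Two
further ingredients are taken from \cite{CCS23}. One is the suggestion, made
there for manifolds without boundary, to use the differential of an antifield
as a coordinate. The other is the combination $g^{3/2}g^+$, which serves there
to sum the flow.

Section \ref{sec:theories} fixes conventions and definitions. The general
argument occupies Sections \ref{sec:strategy} and \ref{sec:pairs}. Sections
\ref{sec:CM} and \ref{sec:YM} recover the equivalences of \cite{CCS23} for
classical mechanics and Yang--Mills theory, and may be skipped on the way to
the main theorem in Section \ref{sec:1D}. Appendix \ref{app}, which no proof
uses, gives the resulting map in closed form.

\medskip
\textbf{Results and outlook:} We prove that Jacobi theory and 1D GR are lax
equivalent (Theorem \ref{thm:main}), with the same spaces of fields and the
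same notion of equivalence as in \cite{CCS23}. The proof rests on two
observations. A deformation retraction compatible with the vertical
differential is automatically a lax equivalence (Lemma \ref{lem:retract}), and
a contractible pair can be decoupled in one step from fields on which the
differential acts affinely (Lemma \ref{lem:decouple}). Apart from substituting
the solution for the metric, the only calculation specific to gravity is
Equation \eqref{eq:w}. From \cite{CCS23} we use only the definitions and the
lax theories to be compared. As the argument works in any dimension, it may
also be useful for the Nambu--Goto and Polyakov strings \cite{MS21}, which we
do not treat.

\section{Field theories and equivalence}\label{sec:theories}

\subsection{Local forms}

Let $M$ be a manifold, possibly with boundary and corners. A \emph{space of
fields} $\F$ consists of the sections of a bundle over $M$ graded by ghost
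number. We allow open conditions, such as $\dot q\neq0$, on finitely many jets
of the fields of ghost number zero. A \emph{local function} depends on the
point of $M$ and on finitely many jets, smoothly on those of ghost number zero
and polynomially on the others. Dependence on a field always includes
dependence on its jets. \emph{Local forms} are generated by local functions,
their vertical differentials and forms on $M$. We write $\delta$ and $\dd$ for
the vertical and horizontal differentials. Signs are governed by the total
degree $|\cdot|$, the sum of the ghost number and the two form degrees, and
all commutators are graded.

An \emph{evolutionary vector field} $X$ is a vertical derivation commuting
with total derivatives, so it is specified by its values on the fields. Its
Lie derivative $\Lie_X=[\iota_X,\delta]$ satisfies
\[
 [\Lie_X,\delta]=[\Lie_X,\dd]=[\iota_X,\dd]=0,\qquad
 [\Lie_X,\Lie_Y]=\Lie_{[X,Y]}.
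\]
A \emph{morphism} of spaces of fields pulls each field back to a local
function of the same ghost number, respecting the open conditions. The
pullback extends to local forms and commutes with $\delta$ and $\dd$. As usual
for graded manifolds, smooth functions are evaluated on nilpotent shifts by a
finite Taylor expansion, and open conditions are tested with the fields of
nonzero ghost number set to zero. A \emph{change of variables} is an
invertible morphism.

\subsection{Equivalence in the lax setting}

A local form of horizontal degree $\dim M-k$ has \emph{codimension} $k$, and
its \emph{lax degree} is its ghost number minus $k$. The forms below are sums
of components of all codimensions.

\begin{definition}[\cite{MSW20,CCS23}]
A \emph{lax BV-BFV theory} $\Th=(\F,\theta,L,Q)$ consists of a space of
fields, a vertical 1-form $\theta$ of lax degree $-1$, a vertical 0-form $L$
of lax degree $0$, and an evolutionary vector field $Q$ of ghost number $1$
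with $Q^2=0$, subject to
\begin{equation}\label{eq:structure}
 \iota_Q\delta\theta=\delta L+\dd\theta,\qquad
 \iota_Q\iota_Q\delta\theta=2\,\dd L.
\end{equation}
Its \emph{BV-BFV complex} is the space of all local forms with the
differential $D\coloneqq\Lie_Q-\dd$.
\end{definition}

Since $[Q,Q]=0$, the even operator $\iota_Q$ commutes with $\Lie_Q$, and hence
with $D$. If a morphism intertwines the vector fields $Q$ of two theories,
then its pullback intertwines the operators $\iota_Q$ and $D$ as well.

\begin{definition}[\cite{CCS23}]\label{def:equivalence}
Two lax BV-BFV theories $\Th_1$, $\Th_2$ are \emph{lax equivalent} if there
exist morphisms $\phi\colon\F_2\to\F_1$ and $\psi\colon\F_1\to\F_2$ whose
pullbacks are chain maps of the BV-BFV complexes, induce mutually inverse maps
in cohomology, and satisfy
\begin{align*}
 \phi^*\theta_1&=\theta_2+D_2\beta_2+\delta f_2,&
 \psi^*\theta_2&=\theta_1+D_1\beta_1+\delta f_1,\\
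 \phi^*L_1&=L_2+D_2\zeta_2+\dd f_2,&
 \psi^*L_2&=L_1+D_1\zeta_1+\dd f_1,
\end{align*}
for some local vertical 1-forms $\beta_i$ of lax degree $-2$ and local
vertical 0-forms $\zeta_i$, $f_i$ of lax degree $-1$.
\end{definition}

It is convenient to express Equations \eqref{eq:structure} through the BV-BFV
difference $\Delta$ introduced in \cite{MSW20}.

\begin{lemma}\label{lem:Delta}
In a lax BV-BFV theory, $\Delta\coloneqq L-\iota_Q\theta$ satisfies
$D\theta=\delta\Delta$ and $D\Delta=0$.
\end{lemma}

\begin{proof}
The first structure equation gives
$D\theta=\iota_Q\delta\theta-\delta\iota_Q\theta-\dd\theta=\delta\Delta$.
Contracting with $Q$ yields $D\iota_Q\theta=\Lie_Q\Delta$, so
\[
 D\Delta=\Lie_QL-\dd L-\Lie_Q\Delta=\Lie_Q\iota_Q\theta-\dd L.
\]
This vanishes by the second structure equation, because
$\iota_Q\iota_Q\delta\theta=\iota_Q(\Lie_Q+\delta\iota_Q)\theta
=2\Lie_Q\iota_Q\theta$.
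\end{proof}

\section{Examples}

In each example the second theory is the restriction of the first to a
submanifold. We first give a criterion for such a restriction to be a lax
equivalence, and then apply it three times.

\subsection{Strategy}\label{sec:strategy}

The forms $\beta_i$, $\zeta_i$, $f_i$ need not be found by hand, since a
homotopy that anticommutes with $\delta$ produces them.

\begin{lemma}\label{lem:retract}
Let $\Th_1$, $\Th_2$ be lax BV-BFV theories, and let $\phi\colon\F_2\to\F_1$,
$\psi\colon\F_1\to\F_2$ be morphisms intertwining $Q_1$ and $Q_2$, with
\[
 \phi^*\theta_1=\theta_2,\qquad \phi^*L_1=L_2,\qquad \phi^*\psi^*=\id.
\]
Put $\chi^*=\psi^*\phi^*$. Suppose that a linear operator $h$ on local forms,
of ghost number $-1$ and preserving both form degrees, satisfies
\[
 \id-\chi^*=D_1h+hD_1,\qquad h\delta=-\delta h.
\]
Then $\Th_1$ and $\Th_2$ are lax equivalent.
\end{lemma}

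\begin{proof}
By hypothesis $\phi^*$ and $\psi^*$ are chain maps, inverse to each other in
cohomology, and we may take $\beta_2=\zeta_2=f_2=0$. Drop the index $1$ and
set
\[
 \beta=-h\theta,\qquad f=h\Delta,\qquad \zeta=\iota_Q\beta.
\]
These forms have the required degrees. By Lemma \ref{lem:Delta},
\[
 \psi^*\theta_2=\chi^*\theta=\theta-Dh\theta-h\delta\Delta
 =\theta+D\beta+\delta f,
\]
and $\chi^*\Delta=\Delta-Df$. Since $\iota_Q$ commutes with $\chi^*$ and $D$,
it follows that
\begin{align*}
 \psi^*L_2=\chi^*\Delta+\iota_Q\chi^*\theta
 &=\Delta-Df+\iota_Q\theta+D\iota_Q\beta+\Lie_Qf\\
 &=L+D\zeta+\dd f.\qedhere
\end{align*}
\end{proof}

\subsection{Contractible pairs}\label{sec:pairs}

Consider a space of fields with an evolutionary vector field $Q$ of ghost
number $1$ and square zero. Suppose the fields are divided into families
$(z,u,w)$, where $u$ and $w$ take values in vector bundles. We call $(u,w)$ a
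\emph{contractible pair} if $Qu=w$ (so that $Qw=0$) and the scalings
\[
 \sigma_s(z,u,w)=(z,su,sw),\qquad 0\le s\le1,
\]
map the space of fields to itself. The pair is \emph{decoupled} if $Qz$
depends only on $z$. In that case the usual proof of the Poincar\'e lemma
applies.

\begin{lemma}\label{lem:poincare}
Let $(u,w)$ be a decoupled contractible pair, and let $R$ be the evolutionary
vector field with $Rw=u$ and $Ru=Rz=0$. Then
\begin{equation}\label{eq:h}
 h\kappa\coloneqq\int_0^1\sigma_s^*\Lie_R\kappa\,\frac{\dd s}{s}
\end{equation}
defines an operator on local forms, of ghost number $-1$ and preserving both
form degrees, such that
\[
 Dh+hD=\id-\sigma_0^*,\qquad [h,\delta]=[h,\dd]=0,\qquad \sigma_0^*h=0.
\]
\end{lemma}

\begin{proof}
Every term of $\Lie_R\kappa$ has a jet of $u$ or of $\delta u$ as a factor.
The integrand is therefore smooth for $s\in[0,1]$, so $h\kappa$ is a local
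form, and $\sigma_0^*h\kappa=0$. The operator $h$ anticommutes with $\delta$
and $\dd$ because $\Lie_R$ does.

As the pair is decoupled, $\sigma_s^*$ commutes with $Q$, and $N=[Q,R]$ acts
by $Nz=0$, $Nu=u$, $Nw=w$. Thus $N$ generates the scalings, that is,
$\sigma_s^*\Lie_N=s\frac{\dd}{\dd s}\sigma_s^*$. Using $[D,\Lie_R]=\Lie_N$ we
obtain
\[
 Dh+hD=\int_0^1\sigma_s^*\Lie_N\,\frac{\dd s}{s}=\sigma_1^*-\sigma_0^*.
 \qedhere
\]
\end{proof}

The pairs in our examples are not decoupled, but their coupling has a special
form.

\begin{definition}
A contractible pair $(u,w)$ is \emph{affinely coupled} if the other fields
split into families $x$ and $y$, the latter valued in vector bundles and of
nonzero ghost numbers, so that $Qx$ depends only on $x$ and
\begin{equation}\label{eq:affine}
 Qy^i=a^i_jy^j+b^i.
\end{equation}
Here the $a^i_j$ are linear differential operators whose coefficients are
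local functions of $x$, the $b^i$ are local functions of $(x,u,w)$, and $j$ is
summed over.
\end{definition}

In this situation $Q$ preserves the local functions of $(x,u,w)$, and among
these fields the pair is decoupled. Lemma \ref{lem:poincare} with $z=x$ gives
an operator $h$ on such functions, with $Qh+hQ=\id-\sigma_0^*$.

\begin{lemma}\label{lem:decouple}
For an affinely coupled pair, replacing $y^i$ by
\[
 \tilde y^i\coloneqq y^i-hb^i
\]
is a change of variables. It satisfies $\tilde y=y$ on $\{u=w=0\}$, and
\begin{equation}\label{eq:decoupled}
 Q\tilde y^i=a^i_j\tilde y^j+\sigma_0^*b^i.
\end{equation}
In particular, the pair is decoupled in the variables $(x,\tilde y,u,w)$.
\end{lemma}

\begin{proof}
The function $hb^i$ does not depend on $y$, and $y$ is subject to no open
conditions, so the inverse is $y^i=\tilde y^i+hb^i$. The second claim is
$\sigma_0^*h=0$.

Apply $Q$ to Equation \eqref{eq:affine} and collect the terms independent of
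$y$. Since $Q^2=0$, this gives
\[
 Qb^i=-(-1)^{|a^i_j|}a^i_jb^j.
\]
Both $R$ and $\sigma_s^*$ commute with total derivatives, and functions of $x$
are annihilated by $R$ and fixed by $\sigma_s^*$. Hence
$h\,a^i_j=(-1)^{|a^i_j|}a^i_j\,h$, and so $hQb^i=-a^i_jhb^j$. Therefore
\[
 Q\tilde y^i=a^i_jy^j+(b^i-Qhb^i)
 =a^i_jy^j+hQb^i+\sigma_0^*b^i
 =a^i_j\tilde y^j+\sigma_0^*b^i.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\Th_1$ be a lax BV-BFV theory which, after a change of variables, has an
affinely coupled contractible pair $(u,w)$. Then $\Th_1$ is lax equivalent to
its restriction $\Th_2$ to $\F_2=\{u=w=0\}$.
\end{proposition}

\begin{proof}
Let $\phi\colon\F_2\to\F_1$ be the inclusion. The vector field $Q_1$ is
tangent to $\F_2$, so the restricted data satisfy Equations
\eqref{eq:structure}, and $Q_2y^i=a^i_jy^j+\sigma_0^*b^i$. Define
$\psi\colon\F_1\to\F_2$ by $\psi^*x=x$ and $\psi^*y=\tilde y$. By Lemma
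\ref{lem:decouple}, $\psi$ intertwines $Q_1$ and $Q_2$, we have
$\psi\circ\phi=\id$, and
\[
 \phi\circ\psi\colon(x,\tilde y,u,w)\longmapsto(x,\tilde y,0,0).
\]
Now apply Lemma \ref{lem:poincare} in these variables, with $z=(x,\tilde y)$.
Its map $\sigma_0$ is $\phi\circ\psi$, so it provides, on all local forms of
$\Th_1$, the homotopy required by Lemma \ref{lem:retract}.
\end{proof}

\subsection{Classical mechanics on a curved background}\label{sec:CM}

Let $q$ be a map from an interval to a Riemannian manifold with metric
$\mathsf g$. The first-order theory has a momentum $p$ and antifields
$q^\dagger,p^\dagger$ of ghost number $-1$. In a chart of the target its data
are
\begin{gather*}
 \theta_1=(q^\dagger_\mu\delta q^\mu+p^{\dagger\mu}\delta p_\mu)\,\dd t
 +p_\mu\delta q^\mu,\qquad
 L_1=\bigl(p_\mu\dot q^\mu-\tfrac12\mathsf g^{\mu\nu}p_\mu p_\nu\bigr)\dd t,\\
 Q_1q=Q_1p=0,\quad
 Q_1q^\dagger_\mu=-\dot p_\mu
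 -\tfrac12\partial_\mu\mathsf g^{\nu\rho}p_\nu p_\rho,\quad
 Q_1p^{\dagger\mu}=\dot q^\mu-\mathsf g^{\mu\nu}p_\nu.
\end{gather*}
Setting $p_\mu=\mathsf g_{\mu\nu}\dot q^\nu$ and $p^\dagger=0$ gives the data
of the second-order theory of \cite{CCS23}, with
$L_2=\frac12\mathsf g(\dot q,\dot q)\,\dd t$.

\begin{theorem}[\cite{CCS23}]
These two formulations of classical mechanics are lax equivalent.
\end{theorem}

\begin{proof}
With $\Gamma$ the Christoffel symbols of $\mathsf g$, take
\[
 x=q,\quad
 y_\mu=q^\dagger_\mu+\Gamma^\rho_{\mu\nu}p_\rho p^{\dagger\nu},\quad
 u=p^\dagger,\quad w^\mu=\dot q^\mu-\mathsf g^{\mu\nu}p_\nu.
\]
This is a change of variables, $w=Q_1u$ is unconstrained, and Equation
\eqref{eq:affine} holds with $a=0$. Proposition \ref{prop:criterion} applies.
The term in $\Gamma$ makes $y$ a covector, so that $y,u,w$ and $b=Q_1y$ all
transform linearly between charts, with coefficients depending on $q$ alone.
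Hence $\sigma_s$, $R$ and $\tilde y$ are globally defined, and so is the
equivalence.
\end{proof}

\subsection{Yang--Mills theory}\label{sec:YM}

Let $M$ be an oriented pseudo-Riemannian manifold of dimension $d$, with
$\star^2=\varepsilon=\pm1$ on $2$-forms, and fix a Lie algebra with an
invariant inner product, written $\Tr$. The first-order theory has Lie algebra
valued fields: a $1$-form $A$, a $(d-2)$-form $B$, a ghost $c$, and antifields
$A^\dagger,B^\dagger,c^\dagger$ of ghost numbers $-1,-1,-2$. Its data
\cite{CMR14,MSW20,CCS23} are
\begin{align*}
 \theta_1&=\Tr\bigl[A^\dagger\delta A+B^\dagger\delta B+c^\dagger\delta c
 +B\delta A+A^\dagger\delta c+B\delta c\bigr],\\
 L_1&=\Tr\bigl[BF_A-\tfrac\varepsilon2B\star B+B^\dagger[c,B]
 +(A^\dagger+B)\dd_Ac+\tfrac12(c^\dagger+A^\dagger+B)[c,c]\bigr],
\end{align*}
and
\begin{align*}
 Q_1A&=\dd_Ac,& Q_1A^\dagger&=\dd_AB+[c,A^\dagger],\\
 Q_1B&=[c,B],& Q_1B^\dagger&=F_A-\varepsilon\star B+[c,B^\dagger],\\
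 Q_1c&=\tfrac12[c,c],&
 Q_1c^\dagger&=\dd_AA^\dagger+[c,c^\dagger]+[B^\dagger,B].
\end{align*}
Setting $B=\star F_A$ and $B^\dagger=0$ gives the data of the second-order
theory, whose classical Lagrangian is $\frac12\Tr[F_A\star F_A]$.

\begin{theorem}[\cite{CCS23}]
These two formulations of Yang--Mills theory are lax equivalent.
\end{theorem}

\begin{proof}
Take $x=(A,c)$, $y=(A^\dagger,c^\dagger)$, $u=B^\dagger$ and $w=Q_1B^\dagger$.
This is a change of variables with $w$ unconstrained, since
$B=\star(F_A+[c,u]-w)$. The pair is affinely coupled, with
$b=(\dd_AB,[B^\dagger,B])$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{1D reparametrisation invariant theories}\label{sec:1D}

Let $M=I$ be a compact interval, and fix a mass $m>0$ and an energy $E>0$.
Both theories contain a field $q\colon I\to\mathbb R^n$ with nowhere vanishing
velocity, so that $T=\frac m2\|\dot q\|^2>0$. They also contain a ghost $\xi$
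and antifields $q^+,\xi^+$, of ghost numbers $1,-1,-2$ respectively. The two
lax BV-BFV theories compared in \cite{CCS23} are the following.

\begin{definition}
\emph{Jacobi theory} $\Th_J$ has fields $(q,\xi,q^+,\xi^+)$ and data
\begin{align*}
 \theta_J&=(q^+\cdot\delta q+\xi^+\delta\xi)\,\dd t
 +\sqrt{E/T}\,m\dot q\cdot\delta q+q^+\xi\cdot\delta q-\xi^+\xi\,\delta\xi,\\
 L_J&=\bigl(2\sqrt{ET}+q^+\cdot\xi\dot q+\xi^+\xi\dot\xi\bigr)\dd t,
\end{align*}
with
\begin{align*}
 Q_Jq&=\xi\dot q,&
 Q_Jq^+&=\partial_t(\xi q^+)-\partial_t\bigl(\sqrt{E/T}\,m\dot q\bigr),\\
 Q_J\xi&=\xi\dot\xi,&
 Q_J\xi^+&=\xi\dot\xi^++2\dot\xi\xi^+-\dot q\cdot q^+.
\end{align*}
\end{definition}

\begin{definition}
\emph{1D GR}, denoted $\Th_{GR}$, has in addition a metric
$g\colon I\to\mathbb R_{>0}$ and its antifield $g^+$, of ghost number $-1$.
Its data are
\begin{align*}
 \theta_{GR}&=(q^+\cdot\delta q+\xi^+\delta\xi+g^+\delta g)\,\dd t\\
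 &\quad+\frac{m\dot q}{\sqrt g}\cdot\delta q+q^+\xi\cdot\delta q
 +g^+\xi\,\delta g-(2g^+g+\xi^+\xi)\,\delta\xi,\\
 L_{GR}&=\Bigl(\frac T{\sqrt g}+\sqrt gE+q^+\cdot\xi\dot q
 +g^+(\xi\dot g+2g\dot\xi)+\xi^+\xi\dot\xi\Bigr)\dd t
 +\Bigl(\frac Tg-E\Bigr)\sqrt g\,\xi,
\end{align*}
with $Q=Q_{GR}$ given by
\begin{align*}
 Qq&=\xi\dot q,&
 Qq^+&=\partial_t(\xi q^+)-\partial_t\bigl(m\dot q/\sqrt g\bigr),\\
 Q\xi&=\xi\dot\xi,&
 Q\xi^+&=\xi\dot\xi^++2\dot\xi\xi^+-\dot q\cdot q^++g^+\dot g+2\dot g^+g,\\
 Qg&=\xi\dot g+2\dot\xi g,&
 Qg^+&=\frac{Eg-T}{2g^{3/2}}+\xi\dot g^+-\dot\xi g^+.
\end{align*}
\end{definition}

\begin{theorem}[\cite{CCS23}]\label{thm:main}
The theories $\Th_{GR}$ and $\Th_J$ are lax equivalent. In particular, their
BV-BFV cohomologies are isomorphic.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:criterion} to $\Th_{GR}$.

\textbf{The contractible pair.} Put $u=\frac2Eg^{3/2}g^+$. By the Leibniz
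rule,
\begin{equation}\label{eq:w}
\begin{split}
 w\coloneqq Qu
 &=\frac3E\sqrt g\,(\xi\dot g+2\dot\xi g)g^+
 +g-\frac TE+\frac2Eg^{3/2}(\xi\dot g^+-\dot\xi g^+)\\
 &=g-\frac TE+\xi\dot u+2\dot\xi u.
\end{split}
\end{equation}
Replacing $(g,g^+)$ by $(w,u)$ is thus a change of variables, with inverse
\begin{equation}\label{eq:inverse}
 g=\frac TE+w-\xi\dot u-2\dot\xi u,\qquad g^+=\frac E2g^{-3/2}u.
\end{equation}
The condition $g>0$ becomes $T/E+w>0$. As $T/E>0$, it is preserved by
$w\mapsto sw$ for $0\le s\le1$. Hence $(u,w)$ is a contractible pair.

\textbf{The coupling.} Take $x=(q,\xi)$ and $y=(q^+,\xi^+)$. Then $Qx$ depends
only on $x$, and the formulae for $Qq^+$ and $Q\xi^+$ have the form
\eqref{eq:affine}, with
\begin{equation}\label{eq:b}
 b^{q^+}=-\partial_t\bigl(m\dot q/\sqrt g\bigr),\qquad
 b^{\xi^+}=g^+\dot g+2\dot g^+g.
\end{equation}
By Equation \eqref{eq:inverse}, these are local functions of $(x,u,w)$.

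\textbf{The restriction.} The locus $u=w=0$ is given by $g=T/E$, $g^+=0$. On
it
\[
 \frac{m\dot q}{\sqrt g}=\sqrt{E/T}\,m\dot q,\qquad
 \frac T{\sqrt g}+\sqrt gE=2\sqrt{ET},\qquad \frac Tg-E=0,
\]
so $(\theta_{GR},L_{GR},Q_{GR})$ restricts to $(\theta_J,L_J,Q_J)$.
\end{proof}

\begin{remark}
The factor $g^{3/2}$ in $u$ is what makes the argument global. The function
$(Eg-T)/2g^{3/2}$ has a maximum at $g=3T/E$, so $Qg^+$ itself can replace $g$
as a coordinate only on part of the space of fields.
\end{remark}

\begin{remark}
It is also shown in \cite{CCS23} that pulling the data of 1D GR back along
the composite of the two maps of the equivalence destroys the regularity of
the boundary reduction. For our maps this can be read off in the variables
$(x,\tilde y,u,w)$. There $\chi^*\theta_{GR}=\psi^*\theta_J$ is the Jacobi
potential in $(x,\tilde y)$, and does not involve $(u,w)$. The kernel of the
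associated boundary 2-form is therefore the sum of the kernel for Jacobi
theory and all directions along the jets of $(u,w)$. The former is singular by
\cite{CS17}, and hence so is the sum.
\end{remark}

\appendix
\section{Explicit formulae for the Jacobi theory/1D GR case}\label{app}

Our inclusion $\phi$ is that of \cite{CCS23}, while the quasi-inverse $\psi$
is different. To compute it, set $g_0=T/E$. Equation \eqref{eq:inverse} gives
$Rg=u$ and $\sigma_s^*g=g_s\coloneqq g_0+s(g-g_0)$, and it turns the second
function in \eqref{eq:b} into
$b^{\xi^+}=E\bigl(g^{-1/2}\dot u+2\partial_t(g^{-1/2})u\bigr)$. Since $u$ is
odd,
\[
 Rb^{q^+}=\tfrac12\partial_t\bigl(m\dot q\,g^{-3/2}u\bigr),\qquad
 Rb^{\xi^+}=\tfrac E2g^{-3/2}u\dot u.
\]
The integrals that occur in Equation \eqref{eq:h} are
\[
 \int_0^1\frac{\dd s}{g_s^{3/2}}
 =\frac{2}{\sqrt{gg_0}\,(\sqrt g+\sqrt{g_0})},\qquad
 \int_0^1\frac{s\,\dd s}{g_s^{3/2}}
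 =\frac{2}{\sqrt g\,(\sqrt g+\sqrt{g_0})^2}.
\]
Thus $\psi^*$ fixes $q$ and $\xi$, and
\[
 \psi^*q^+=q^+-\partial_t\left(
 \frac{m\dot q\,u}{\sqrt{gg_0}\,(\sqrt g+\sqrt{g_0})}\right),\qquad
 \psi^*\xi^+=\xi^+-\frac{E\,u\dot u}{\sqrt g\,(\sqrt g+\sqrt{g_0})^2}.
\]

\end{document}
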